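\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Ns}{\mathbb{N}_0^*}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Semilocal rings, projective modules, and chain domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semilocal ring, Projective module, Chain domain, Coproduct of rings, Universal localization}
\subjclass[2020]{Primary 16D40, 16L30. Secondary 16D70, 16S10}

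\begin{abstract}
We determine the monoids of countably generated projective modules over arbitrary semilocal rings. (1) A subset $M$ of $(\N\cup\{\infty\})^k$ is the set of dimension vectors of the countably generated projective right modules over some semilocal ring of dimension vector $n$ if and only if $M$ is a closed submonoid and $x\in M\Leftrightarrow x+n\in M$. (2) The rings that realize these monoids are built from the endomorphism ring of a uniserial module over a nearly simple chain domain. (3) There are semilocal rings with three simple modules and infinitely many indecomposable projective modules. With two simple modules this cannot happen.

We also find a semilocal ring over which the free module of countably infinite rank is a direct sum of two indecomposable modules.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to describe all the ways in which projective modules over a semilocal ring can decompose into direct sums. By Kaplansky's Theorem, projective modules are direct sums of countably generated ones. The problem is therefore to say which monoids occur as $V^*(R)$, the monoid of isomorphism classes of countably generated projective right modules over a semilocal ring $R$. We solve this problem in Theorem~\ref{main}.

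Let $R$ be a semilocal ring with Jacobson radical $J(R)$ and simple right modules $X_1,\dots,X_k$, and set $\Ns:=\N\cup\{\infty\}$. The {\em dimension vector} $\dim P\in(\Ns)^k$ of a countably generated projective module $P$ lists the multiplicities of the $X_i$ in $P/PJ(R)$. P\v r\'\i hoda \cite{Pr} proved that two projective modules with isomorphic radical factors are isomorphic. Hence $\dim$ is an isomorphism of $V^*(R)$ onto a submonoid $M(R)$ of $(\Ns)^k$. This submonoid contains the vector $n:=\dim R_R$, whose entries are positive integers. We write $W(R):=M(R)\cap\N^k$. For any ring $A$, the monoid of finitely generated projective right $A$-modules is denoted by $V(A)$.

The finitely generated case is well understood. Fuller and Shutters \cite{FS} showed that a semilocal ring has only finitely many finitely generated indecomposable projective modules. Facchini and Herbera \cite{FH} proved that the monoids $\dim V(R)$ are exactly the intersections of $\N^k$ with the subgroups of $\Z^k$ containing $n$. An example of Gerasimov and Sakhaev \cite{GS} shows that $W(R)$ can be larger than $\dim V(R)$; its projective modules were classified in \cite{DPP}. The strongest results on $V^*(R)$ are due to Herbera and P\v r\'\i hoda. In \cite{HP1} they solved the problem for {\em noetherian} semilocal rings, where the monoids $M(R)$ are the solution sets of finite systems of homogeneous linear equations and congruences. In \cite{HP2} they realized, over non-noetherian rings, the solution sets of finite systems in which inequalities are also allowed. All these monoids are finitely generated. The general case remained open, and to our knowledge it was not even known whether a semilocal ring can have infinitely many indecomposable projective modules.

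It turns out that there are very few restrictions. Give $\Ns$ the topology of the one-point compactification of $\N$. We prove that a subset $M$ of $(\Ns)^k$ is of the form $M(R)$, with $\dim R_R=n$, if and only if it is a closed submonoid and
$$x\in M\iff x+n\in M\qquad\text{for every }x\in(\Ns)^k.$$
It follows that the monoids $W(R)$ are the intersections of $\N^k$ with the {\em submonoids} of $\Z^k$ containing $n$ and $-n$ (Corollary~\ref{W}). Already for $k=3$ there are $2^{\aleph_0}$ of them, and $V^*(R)$ need not be finitely generated (Corollary~\ref{three}).

Our construction starts from a nearly simple chain domain, that is, a domain whose right ideals and left ideals are linearly ordered and whose radical is its only non-zero proper ideal. Facchini and Nazemian \cite[Lemma~5.16 and Theorem~5.17]{FN} rule out the existence of strongly flat covers over such a domain by means of an injective, non-surjective morphism of uniserial modules, which survives modulo the radical. We use a morphism of this kind to create projective modules with prescribed radical factors. The connection between these morphisms and infinitely generated projective modules was discovered by Puninski \cite{Pu1,Pu2}. In Section~\ref{ring} we allow coefficients in an arbitrary algebra $T$ and then take a pullback, as is done in \cite{HP1,HP2}. The effect is to replace inequalities between integers with inequalities in $V(T)$, and these can be prescribed using Bergman's coproducts \cite{B1,B2}. The main difficulty is to show that making the ring semilocal creates no unwanted projective modules. This is done in Section~\ref{coproducts}, by specializing from the quotient division ring of the chain domain to its residue field.

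Rings have an identity, modules are right modules, and matrices act on columns from the left. Vectors are ordered componentwise, and unadorned tensor products are over a field $F$. For idempotent matrices $e,e'$ over a ring $A$, we write $e\le e'$ if $ee'=e'e=e$. We write $e\lesssim e'$ if $e=\beta e'\alpha$ for some matrices $\alpha,\beta$ over $A$, that is, if the image of $e$ is isomorphic to a direct summand of the image of $e'$. The group $K_0(A)$ is preordered by taking the image of $V(A)$ as its positive cone.

\section{The relation $\prec$}\label{relation}

{\em Throughout this section, $R$ is a semilocal ring with $k$ simple modules, $J:=J(R)$ and $n:=\dim R_R$.}

For a matrix $a$ over $R$ or $R/J$, let $\rk a\in\N^k$ be the dimension vector of the image of the morphism of free $R/J$-modules defined by $a$. Since $R/J$ is semisimple, $\rk b\le\rk a$ if and only if $b\equiv uav$ modulo $J$ for suitable matrices $u,v$. For $y,z\in\N^k$, write $y\prec z$ if there are square matrices $a,b$ over $R$ with
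$$ba=a,\qquad y\le\rk a,\qquad \rk b\le z.$$
Clearly $y\prec z$ implies $y\le z$, and $y'\le y\prec z\le z'$ implies $y'\prec z'$.

The next result adapts to semilocal rings the description of countably generated projective modules by sequences of matrices, for which see \cite{Wh} and \cite{AABPV}.

\begin{proposition}\label{criterion}
A vector $x\in(\Ns)^k$ belongs to $M(R)$ if and only if, for every $y\in\N^k$ with $y\le x$, there exists $z\in\N^k$ with $y\prec z\le x$.
\end{proposition}

\begin{proof}
Let $x=\dim P$, and fix $i\colon P\to R^{(\N)}$ and $p\colon R^{(\N)}\to P$ with $pi=1$. Given $y$, choose $\alpha\colon R^l\to P$ whose image in $P/PJ$ has dimension vector at least $y$. Extending $\alpha$ by zero, we can take $l$ so large that the image of $i\alpha$ lies in the first $l$ coordinates. Let $\kappa\colon R^l\to R^{(\N)}$ and $\rho\colon R^{(\N)}\to R^l$ be the inclusion and the projection, and set $a:=\rho i\alpha$ and $b:=\rho ip\kappa$. Then $p\kappa a=\alpha$, so that $ba=a$ and $y\le\rk a$. Moreover $z:=\rk b\le x$, because $b$ factors through $P$.

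Conversely, suppose that $x$ satisfies the condition. Recursively, we find matrices $a_j,b_j\in M_{l_j}(R)$, $j\ge0$, with
$$b_ja_j=a_j,\qquad \rk b_j\le\rk a_{j+1},\qquad \sup_j\rk a_j=x.$$
Write $b_j=u'_ja_{j+1}v_j+r_j$, where $r_j$ has entries in $J$. Put $u_j:=(1-r_j)^{-1}u'_j$ and $d_j:=v_ja_j\colon R^{l_j}\to R^{l_{j+1}}$. The equality $b_ja_j=a_j$ gives $a_j=u_ja_{j+1}d_j$. Thus $\rk d_j=\rk a_j$, and $d_j=h_jd_{j+1}d_j$ for $h_j:=v_ju_ju_{j+1}a_{j+2}$. By induction,
\begin{equation}\label{ML}
d_j=h_j\cdots h_{m-1}\,d_m\cdots d_j\qquad\text{for all }m>j.
\end{equation}
Let $P$ be the direct limit of the maps $d_j$. By (\ref{ML}), for every module $Y$ the tower $(\Hom(R^{l_j},Y))_j$ satisfies the Mittag-Leffler condition. Therefore $\Ext^1_R(P,Y)\cong\varprojlim^1\Hom(R^{l_j},Y)=0$, and $P$ is projective. Again by (\ref{ML}), the image of $R^{l_j}$ in $P/PJ$ has dimension vector $\rk d_j$. These images form an ascending chain with union $P/PJ$, whence $\dim P=x$.
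\end{proof}

Call a subset $M$ of $(\Ns)^k$ {\em $n$-admissible} if it is a closed submonoid and, for every $x\in(\Ns)^k$, one has $x\in M$ if and only if $x+n\in M$.

\begin{corollary}\label{necessary}
The monoid $M(R)$ is $n$-admissible.
\end{corollary}

\begin{proof}
Let $x$ be in the closure of $M(R)$, and let $y\le x$ with $y\in\N^k$. The set $\{\,x'\mid y\le x'\le x\,\}$ is a neighborhood of $x$, so it contains some $x'\in M(R)$. Then $y\prec z\le x'\le x$ for some $z$. By Proposition~\ref{criterion}, $x\in M(R)$.

If $x\in M(R)$, then $x+n\in M(R)$. If $\dim P=x+n$, there is an epimorphism $P\to R/J$. It lifts to a morphism $P\to R$, which is onto by Nakayama's Lemma. Hence $P\cong R\oplus P'$, and $\dim P'=x$.
\end{proof}

\section{The ring $R(T)$}\label{ring}

{\em From now on, $F$ is a field, $n=(n_1,\dots,n_k)$ is a vector of positive integers, and $S:=M_{n_1}(F)\times\dots\times M_{n_k}(F)$. In this section, $T$ is an $F$-algebra with two unital $F$-algebra morphisms $\varphi_1,\varphi_2\colon S\to T$.}

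Chain domains of the following kind go back to Dubrovin \cite{Du}. We give the construction because we need its explicit form.

\begin{lemma}\label{chain}
There is a nearly simple chain domain $\Lambda$ that is an $F$-algebra and contains a unit $t$ and a non-zero element $\pi\in J(\Lambda)$ with $t\pi=\pi^2t$.
\end{lemma}

\begin{proof}
Let $K$ be the field $F(\pi^r\mid r\in\Z[1/2])$ and $O$ the ring of its $\pi$-adic valuation. Let $\theta$ be the $F$-automorphism $\pi^r\mapsto\pi^{2r}$. The skew polynomial ring $K[t;\theta]$, in which $tc=\theta(c)t$ for $c\in K$, is an Ore domain. Let $Q$ be its division ring of fractions. Reduction of coefficients gives a ring morphism $O[t;\theta]\to F[t]$, $u\mapsto\bar u$. Multiplying numerator and denominator on the right by an element of $K$, we can write any element of $Q$ as $uv^{-1}$, with $u,v\in O[t;\theta]$ and $(\bar u,\bar v)\ne(0,0)$.

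Let $b,c\in O[t;\theta]$ with $\bar c\neq0$, and write $c^{-1}b=uv^{-1}$ in this way. Then $bv=cu$, and $\bar v=0$ would force $\bar u=0$. So $\bar v\ne0$, and $\{\,c\mid\bar c\ne0\,\}$ is a right Ore set in $O[t;\theta]$. The corresponding ring of fractions $\Lambda\subseteq Q$ is local, with residue field $F(t)$. It contains $q$ or $q^{-1}$ for every non-zero $q\in Q$, so it is a chain domain. Finally, every non-zero element of $J(\Lambda)$ has the form $u\pi^rv$ with $u,v$ units and $r>0$, and $t^{-1}\pi^rt=\pi^{r/2}$. Thus $\Lambda$ is nearly simple.
\end{proof}

We fix $\Lambda$, its division ring of fractions $Q$, and its residue field $D$. Set
$$E:=\{\,(a_1,a_2)\in\Lambda\times\Lambda\mid a_1\pi=\pi a_2\,\},\qquad N:=\{\,(\pi c,c\pi)\mid c\in\Lambda\,\}.$$
Then $E$ is a ring, and $N$ is an ideal of $E$, because
\begin{equation}\label{ideal}
(a_1,a_2)(\pi c,c\pi)=(\pi a_2c,a_2c\pi),\qquad(\pi c,c\pi)(a_1,a_2)=(\pi ca_1,ca_1\pi).
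\end{equation}
The factor ring $E/N$ is the endomorphism ring of the uniserial module $\Lambda/\pi\Lambda$. The {\em residue} of $(a_1,a_2)$ is the pair $(\bar a_1,\bar a_2)\in D\times D$. The elements $f$ and $g$ below induce on $\Lambda/\pi\Lambda$ a monomorphism and an epimorphism with zero composite, as in \cite{Pu1}.

\begin{lemma}\label{fg}
There exist $f,g\in E$, with residues $(0,1)$ and $(1,0)$ respectively, such that $gf\in N$.
\end{lemma}

\begin{proof}
The pairs $f_0:=(t^{-1}\pi,t^{-1})$ and $g_0:=(t,\pi t)$ lie in $E$, and $g_0f_0=(\pi,\pi)\in N$. Both components of $u:=f_0+g_0$ are units, so $u$ is a unit of $E$. Take $f:=f_0u^{-1}$ and $g:=u^{-1}g_0$.
\end{proof}

We now extend coefficients. Let $\Sigma_T$ be the set of all square matrices over $\Lambda\otimes T$ that become invertible over $D\otimes T$. Let $\Lambda_T$ be the universal localization of $\Lambda\otimes T$ at $\Sigma_T$. Reduction extends to a ring morphism $\Lambda_T\to D\otimes T$, $a\mapsto\bar a$. Elements of $\Lambda$ and of $T$ keep their names in $\Lambda_T$.

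\begin{lemma}\label{local}
A square matrix $a$ over $\Lambda_T$ is invertible whenever $\bar a$ is invertible.
\end{lemma}

\begin{proof}
The set $\Sigma_T$ contains the identity matrices, and it contains every block triangular matrix whose diagonal blocks are in $\Sigma_T$. Hence $a=b\sigma^{-1}c$ for some $\sigma\in\Sigma_T$ and some matrices $b,c$ over $\Lambda\otimes T$ \cite[Chapter~4]{Sch}. Over $\Lambda_T$, block row and column operations transform $\left(\begin{smallmatrix}\sigma&c\\ b&0\end{smallmatrix}\right)$ into $\left(\begin{smallmatrix}\sigma&0\\0&-a\end{smallmatrix}\right)$. If $\bar a$ is invertible, the first matrix is therefore in $\Sigma_T$, and so the second one is invertible.
\end{proof}

Define $E_T\subseteq\Lambda_T\times\Lambda_T$ and $N_T$ in the same way as $E$ and $N$, with $\Lambda_T$ in place of $\Lambda$. By (\ref{ideal}), $N_T$ is an ideal of $E_T$. Its elements have residue $(0,0)$. The algebra $T$ maps diagonally into $E_T$, and its image commutes with $f$ and $g$. For $\tau_1,\tau_2\in M_l(T)$, the matrix
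$$[\tau_1,\tau_2]:=g\tau_1+f\tau_2\in M_l(E_T)$$
has residue $(\tau_1,\tau_2)$. By Lemma~\ref{local}, a matrix over $E_T$ with invertible residue is invertible over $E_T$. Set
$$R(T):=\{\,(a,s)\in E_T\times S\mid a\text{ has residue }(\varphi_1(s),\varphi_2(s))\,\}\big/(N_T\times0).$$
An $F$-algebra morphism $T\to T'$ compatible with $\varphi_1$ and $\varphi_2$ induces a morphism $R(T)\to R(T')$ that commutes with the projections to $S$.

\begin{lemma}\label{semilocal}
The projection $R(T)\to S$ is onto, and its kernel is $J(R(T))$. In particular, $R(T)$ is semilocal of dimension vector $n$.
\end{lemma}

\begin{proof}
An element $s\in S$ is the image of the class of $([\varphi_1(s),\varphi_2(s)],s)$. Every element of $R(T)$ that maps to $1$ is invertible by Lemma~\ref{local}. Thus the kernel is contained in the radical, and equality holds because $S$ is semisimple.
\end{proof}

The next two propositions bound the relation $\prec$ of $R(T)$ from below and from above.

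\begin{proposition}\label{lower}
Let $\eps\le\eps'$ be idempotents of $M_l(S)$ with $\varphi_1(\eps)\lesssim\varphi_2(\eps')$ over $T$. Then $\rk\eps\prec\rk\eps'$ over $R(T)$.
\end{proposition}

\begin{proof}
Idempotent matrices with isomorphic images become conjugate when they are bordered with enough zeros. Increasing $l$, we can therefore find an invertible $w\in M_l(T)$ with
$$e_1:=\varphi_1(\eps)\le e_2:=w^{-1}\varphi_2(\eps')w.$$
Over $E_T$, consider the matrices
$$a_0:=e_1+f(e_2-e_1),\qquad b_0:=g(e_2-e_1)+1-e_2.$$
Their residues are $(e_1,e_2)$ and $(1-e_1,1-e_2)$, and $b_0a_0=gf(e_2-e_1)$ has entries in $N_T$. Put
$$a:=[1,w]\,a_0\,[\varphi_1(\eps),w^{-1}\varphi_2(\eps)],\qquad b:=[1-\varphi_1(\eps'),w]\,b_0\,[1,w]^{-1}.$$
Since $\eps\le\eps'$, the residue of $a$ is $(\varphi_1(\eps),\varphi_2(\eps))$ and that of $b$ is $(\varphi_1(1-\eps'),\varphi_2(1-\eps'))$. Also, $ba$ has entries in $N_T$. Thus $a$ and $b$ define matrices over $R(T)$ that lift $\eps$ and $1-\eps'$ and satisfy $(1-b)a=a$.
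\end{proof}

\begin{proposition}\label{upper}
Let $Q\otimes T\to\Omega$ be a ring morphism under which all the matrices of $\Sigma_T$ become invertible. If $y\prec z$ over $R(T)$, then there are idempotent matrices $\eps,\eps'$ over $S$ with $y\le\rk\eps$, $\rk\eps'\le z$ and $\varphi_1(\eps)\lesssim\varphi_2(\eps')$ over $\Omega$.
\end{proposition}

\begin{proof}
Let $a',b'\in M_l(R(T))$ satisfy $b'a'=a'$, $y\le\rk a'$ and $\rk b'\le z$. The ring $M_l(S)$ is semisimple. So some right multiple $a$ of $a'$ lifts an idempotent $\eps$ with $\rk\eps=\rk a'$. Likewise, some left multiple $b$ of $1-b'$ lifts an idempotent $1-\eps'$ that has the same kernel on $S^l$ as $1-b'$. This kernel is contained in the image of $b'$, so $\rk\eps'\le z$. We have $ba=0$.

Set $e_1:=\varphi_1(\eps)$ and $e_2:=\varphi_2(\eps')$. Represent $a$ and $b$ by pairs $(a_1,a_2)$ and $(b_1,b_2)$ of matrices over $\Lambda_T$. Then
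$$\bar a_1=e_1,\qquad\bar b_2=1-e_2,\qquad b_1\pi=\pi b_2,\qquad b_1a_1=\pi c$$
for some $c\in M_l(\Lambda_T)$. The matrices
$$u:=(1-e_2)b_2+e_2,\qquad v:=(a_1-\pi u^{-1}c)e_1+1-e_1$$
reduce to the identity, so they are invertible over $\Lambda_T$ by Lemma~\ref{local}.

The morphism $\Lambda\otimes T\to\Omega$ factors through $\Lambda_T$, and $\pi$ is invertible in $\Omega$. Over $\Omega$ we get $b_2\pi^{-1}a_1=c$. Hence the invertible matrix $w:=u\pi^{-1}v$ satisfies
$$(1-e_2)we_1=(1-e_2)u(\pi^{-1}a_1-u^{-1}c)e_1=(1-e_2)(b_2\pi^{-1}a_1-c)e_1=0.$$
Therefore $e_1=w^{-1}e_2we_1$, and $e_1\lesssim e_2$.
\end{proof}

\section{Coproducts of semisimple algebras}\label{coproducts}

{\em In this section, $A_0,A_1,A_2$ are finite products of full matrix algebras over $F$, unital $F$-algebra embeddings $A_0\to A_1$ and $A_0\to A_2$ are given, and $T:=A_1\amalg_{A_0}A_2$ is their coproduct.} We will construct a ring $\Omega$ as in Proposition~\ref{upper} over which no new inequalities appear.

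For a division $F$-algebra $L$, set $T_L:=L\otimes T$. This is the coproduct of the rings $L\otimes A_1$ and $L\otimes A_2$ over $L\otimes A_0$. Bergman \cite[Section~2]{B1} proved that the coproduct of two semisimple artinian rings $B_1,B_2$ over a common semisimple artinian subring $B_0$ is hereditary, and that its monoid of finitely generated projective modules is the pushout of $V(B_1)\leftarrow V(B_0)\to V(B_2)$. In our case $V(A_\lambda)\to V(L\otimes A_\lambda)$ is bijective for $\lambda=0,1,2$. Thus $T_L$ is hereditary and $V(T)\to V(T_L)$ is an isomorphism. We identify the preordered groups $K_0(T_L)$ and $K_0(T)$.

We also need the Mayer--Vietoris sequence of Dicks \cite{Di}: for every $T_L$-module $Y$, the sequence
\begin{equation}\label{MV}
0\to Y\otimes_{A_0}T\to(Y\otimes_{A_1}T)\oplus(Y\otimes_{A_2}T)\to Y\to0
\end{equation}
is exact, where the first map sends $y\otimes\tau$ to $(y\otimes\tau,-y\otimes\tau)$. Here is the reason. The kernel $I_\lambda$ of the multiplication $T\otimes_{A_\lambda}T\to T$ represents the derivations of $T$ that vanish on $A_\lambda$. A derivation vanishing on $A_0$ is uniquely the sum of one vanishing on $A_1$ and one vanishing on $A_2$, so $I_0\to I_1\oplus I_2$ is bijective. This gives (\ref{MV}) for $Y=T$. That sequence splits as a sequence of left $T$-modules, so it stays exact under $Y\otimes_T-$.

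A {\em triple} over $L$ is a diagram $X=(X_1\leftarrow X_0\to X_2)$ in which $X_\lambda$ is an $L\otimes A_\lambda$-module and the two maps are $L\otimes A_0$-linear. As in (\ref{MV}), it defines a morphism of projective $T_L$-modules
$$\partial_X\colon X_0\otimes_{A_0}T\to(X_1\otimes_{A_1}T)\oplus(X_2\otimes_{A_2}T).$$
Set $\gen X:=\coker\partial_X$. The functors $-\otimes_{A_\lambda}T$ are exact. In particular, if $\partial_X$ is injective, then $\partial_{X'}$ is injective for every subtriple $X'$ of $X$. We regard a $T_L$-module $Y$ as a triple with identity maps. For a subtriple $X$ of $Y$, the Snake Lemma and (\ref{MV}) show that $\partial_X$ is injective and that there is an exact sequence
\begin{equation}\label{snake}
0\to\ker\partial_{Y/X}\to\gen X\to Y.
\end{equation}

\begin{lemma}\label{triples}
Let $X$ be a subtriple of a projective $T_L$-module $Y$, and suppose that $X$ has finite dimension over $L$. Then $\gen X$ is finitely generated and projective. Its class in $K_0(T)$ depends only on the numbers $\dim_LX_\lambda e$, where $\lambda=0,1,2$ and $e$ ranges over the idempotents of $A_\lambda$.
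\end{lemma}

\begin{proof}
By (\ref{snake}), the kernel and the image of $\gen X\to Y$ are submodules of projective modules. They are projective because $T_L$ is hereditary, so $\gen X$ is projective. As $\partial_X$ is injective,
$$[\gen X]=[X_1\otimes_{A_1}T]+[X_2\otimes_{A_2}T]-[X_0\otimes_{A_0}T].$$
The numbers $\dim_LX_\lambda e$ determine the class of $X_\lambda$ in $V(L\otimes A_\lambda)=V(A_\lambda)$.
\end{proof}

Define finite-dimensional subtriples $B^d$ of $T$, for $d\ge0$, by
$$B^0_0:=A_0,\qquad B^d_\lambda:=B^d_0A_\lambda\quad(\lambda=1,2),\qquad B_0^{d+1}:=B_1^d+B_2^d.$$
The spaces $B_0^d$ form an ascending chain with union $T$.

\begin{lemma}\label{balls}
The morphism $\partial_{T/B^d}$ is injective for every $d$.
\end{lemma}

\begin{proof}
The canonical maps $B_1^d\to\gen{B^d}$ and $B_2^d\to\gen{B^d}$ have the same restriction $\iota$ to $B_0^d$, and the image of $\iota$ generates $\gen{B^d}$. If $a\in A_1\cup A_2$ and both $b$ and $ba$ lie in $B_0^d$, then $\iota(ba)=\iota(b)a$. By induction on $j\le d$, it follows that $\iota(b)=\iota(1)b$ for all $b\in B_0^j$. So $\gen{B^d}$ is generated by $\iota(1)$, which is mapped to $1\in T$. Hence $\gen{B^d}\to T$ is an isomorphism, and we conclude by (\ref{snake}).
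\end{proof}

The following proposition plays the role of Gauss' Lemma. It is here that we need $\Lambda$ to be a chain domain.

\begin{proposition}\label{Gauss}
Let $\sigma\in\Sigma_T$ be an $l\times l$ matrix, and let $Y$ be a finitely generated submodule of $T_Q^l$ containing the columns of $\sigma$. Then $[Y]\ge l[T]$ in $K_0(T)$.
\end{proposition}

\begin{proof}
Choose $d$ so large that, for $B:=(B^d)^l$, the space $Q\otimes B_0$ contains the columns of $\sigma$ and a set of generators of $Y$. Set $X_\lambda:=Y\cap(Q\otimes B_\lambda)$. Then $Y/X$ is a subtriple of $Q\otimes(T/B^d)^l$, so $\partial_{Y/X}$ is injective by Lemma~\ref{balls}. By (\ref{snake}) and the choice of $d$, we get $\gen X\cong Y$.

Now set $X_\lambda^\circ:=X_\lambda\cap(\Lambda\otimes B_\lambda)$. This is a $\Lambda\otimes A_\lambda$-module, and it spans $X_\lambda$ over $Q$. Finitely generated $\Lambda$-submodules of $Q$ are cyclic, so finitely generated $\Lambda$-submodules of $Q$-vector spaces are free. This applies to $(\Lambda\otimes B_\lambda)/X_\lambda^\circ$, and thus $X_\lambda^\circ$ is a direct summand of the $\Lambda$-module $\Lambda\otimes B_\lambda$. Consequently, its image $\bar X_\lambda$ in $D\otimes B_\lambda$ is isomorphic to $X_\lambda^\circ\otimes_\Lambda D$. For every idempotent $e\in A_\lambda$, the $\Lambda$-module $X_\lambda^\circ e$ is free of finite rank, and this rank equals both $\dim_QX_\lambda e$ and $\dim_D\bar X_\lambda e$.

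The modules $\bar X_\lambda$ form a subtriple $\bar X$ of $T_D^l$. By Lemma~\ref{triples}, $\gen{\bar X}$ is a finitely generated projective $T_D$-module and $[\gen{\bar X}]=[\gen X]=[Y]$. Moreover, $\bar X_0$ contains the columns of the invertible matrix $\bar\sigma$. Therefore $\gen{\bar X}\to T_D^l$ is onto, and $T_D^l$ is a direct summand of $\gen{\bar X}$.
\end{proof}

Since $T_Q$ is hereditary, its finitely presented modules form an abelian category. Every such module $U$ has a resolution $0\to P_1\to P_0\to U\to0$ by finitely generated projective modules, and $\chi(U):=[P_0]-[P_1]\in K_0(T)$ is additive on short exact sequences. Call $U$ {\em null} if $\chi(U)\le0$ and $\chi(U')\ge0$ for every finitely generated submodule $U'$ of $U$. In that case $\chi(U/U')\le0$. These are the analogues of the torsion modules of Cohn and Schofield \cite{Sch}, with the class in $K_0$ in place of a rank function.

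\begin{lemma}\label{null}
Null modules are closed under extensions, kernels and cokernels. For every $\sigma\in\Sigma_T$, the kernel and the cokernel of $\sigma\colon T_Q^l\to T_Q^l$ are null.
\end{lemma}

\begin{proof}
A finitely generated submodule of an extension of two null modules is an extension of finitely generated submodules of these. So closure under extensions follows from the additivity of $\chi$. Let $I$ be the image of a morphism $h\colon U_1\to U_2$ of null modules. Then $0\le\chi(I)\le0$, so $\chi(\ker h)\le0$ and $\chi(\coker h)\le0$. Finitely generated submodules of $\ker h$ are submodules of $U_1$. Those of $\coker h$ have the form $U'/I$, and $\chi(U')-\chi(I)\ge0$. Thus $\ker h$ and $\coker h$ are null.

Now let $I$ be the image of $\sigma$. It is projective, so $[I]\le l[T]$, and $[I]\ge l[T]$ by Proposition~\ref{Gauss}. Hence $\chi(\ker\sigma)=\chi(\coker\sigma)=l[T]-[I]\le0$. The submodules of $\ker\sigma$ are projective. For a finitely generated submodule $Y/I$ of $\coker\sigma$, Proposition~\ref{Gauss} gives $[Y]\ge l[T]\ge[I]$.
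\end{proof}

\begin{theorem}\label{Omega}
There is a ring morphism $T_Q\to\Omega$ with the following properties.

{\rm (a)} Every matrix of $\Sigma_T$ becomes invertible over $\Omega$.

{\rm (b)} If $e,e'$ are idempotent matrices over $T$ and $e\lesssim e'$ over $\Omega$, then $[e]\le[e']$ in $K_0(T)$.
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the homotopy category of bounded complexes of finitely generated projective $T_Q$-modules. By Lemma~\ref{null}, the complexes with null cohomology modules form a triangulated subcategory $\mathcal N$, which contains the cone of every $\sigma\in\Sigma_T$. Let $\Omega$ be the endomorphism ring of $T_Q$ in the Verdier quotient $\mathcal K/\mathcal N$. Then (a) holds.

Before proving (b), consider a finitely generated projective module $Y$ and a morphism $s\colon Y\to Z$ in $\mathcal K$ with cone $C\in\mathcal N$. There is an exact sequence
$$H^{-1}(C)\to Y\to H^0(Z)\to H^0(C)\to0.$$
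The image $I$ of the first map is projective and is a factor of a null module, so $0\le\chi(I)\le0$. Let $U$ be a finitely generated submodule of $H^0(Z)$, with inverse image $U'$ in $Y$ and image $U''$ in $H^0(C)$. Then $U'$ is finitely generated projective, and $\chi(U)=[U']-\chi(I)+\chi(U'')$. It follows that
\begin{equation}\label{ineq}
\chi(U)\ge[U']\ge0\qquad\text{and}\qquad\chi(H^0(Z))\le[Y].
\end{equation}

Now let $Y$ and $Y'$ be the images of $e$ and $e'$ over $T_Q$. If $e\lesssim e'$ over $\Omega$, then $Y$ is a retract of $Y'$ in $\mathcal K/\mathcal N$. By the calculus of fractions, the section $Y\to Y'$ has the form $(s')^{-1}v$, where $v\colon Y\to Z'$ and $s'\colon Y'\to Z'$ are in $\mathcal K$ and $s'$ has its cone in $\mathcal N$. In the same way, the composite of $(s')^{-1}$ with the retraction $Y'\to Y$ has the form $s^{-1}u$, where $u\colon Z'\to Z$ and $s\colon Y\to Z$. Thus $uv=s$ in $\mathcal K/\mathcal N$. After composing $u$ and $s$ with a further morphism whose cone is in $\mathcal N$, we can assume that $uv=s$ in $\mathcal K$.

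Let $U$ be the image of $H^0(u)$. Its inverse image in $Y$ is the whole of $Y$. Applying (\ref{ineq}) to $s$ and to $s'$, we obtain
$$[Y]\le\chi(U)\le\chi(U)+\chi(\ker H^0(u))=\chi(H^0(Z'))\le[Y'].$$
This proves (b).
\end{proof}

\section{Countably generated projective modules}

We can now prove the converse of Corollary~\ref{necessary}.

\begin{theorem}\label{main}
Let $F$ be a field and $n=(n_1,\dots,n_k)$ a vector of positive integers. The following conditions are equivalent for a subset $M$ of $(\Ns)^k$.

{\rm (a)} $M=M(R)$ for a semilocal ring $R$ with $\dim R_R=n$.

{\rm (b)} $M$ is a closed submonoid of $(\Ns)^k$, and $x\in M\Leftrightarrow x+n\in M$ for every $x\in(\Ns)^k$.

{\rm (c)} $M=M(R)$ for an $F$-algebra $R$ with $R/J(R)\cong M_{n_1}(F)\times\dots\times M_{n_k}(F)$.
\end{theorem}

\begin{proof}
(a)${}\Rightarrow{}$(b) is Corollary~\ref{necessary}, and (c)${}\Rightarrow{}$(a) is trivial. Assume (b). For $x\in(\Ns)^k$ and $j\ge1$, let $x^{[j]}\in\N^k$ be obtained by replacing each infinite entry of $x$ with $j$. Enumerate the countable set $(M\setminus\{0\})\times\{1,2,\dots\}$ as $(x_\alpha,j_\alpha)$, $\alpha\ge1$, and put
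$$y_\alpha:=x_\alpha^{[j_\alpha]},\qquad z_\alpha:=x_\alpha^{[j_\alpha+1]},\qquad y_0:=z_0:=n.$$
For $\alpha\ge1$, we have $0\ne y_\alpha\le z_\alpha$, and these two vectors agree exactly where $x_\alpha$ is finite. The rest of the proof has four steps.

\medskip

{\em Step 1: The algebras $T_m$.}

Fix $m\ge0$. Let $A_0:=F^{m+1}$, with primitive idempotents $e_0,\dots,e_m$, and let
$$A_1:=\prod_{i=1}^k\End_F\Big(\bigoplus_{\alpha=0}^mF^{y_{\alpha,i}}\Big)\times F^m,\qquad A_2:=\prod_{i=1}^k\End_F\Big(\bigoplus_{\alpha=0}^mF^{z_{\alpha,i}}\Big).$$
Embed $A_0$ in $A_1$ and $A_2$ by sending $e_\alpha$ to the projection onto the summand of index $\alpha$ in each endomorphism ring. In the factor $F^m$, send $e_0$ to $0$ and $e_\alpha$ to the $\alpha$-th primitive idempotent for $\alpha\ge1$. Set $T_m:=A_1\amalg_{A_0}A_2$.

Let $p_1,\dots,p_k,c_1,\dots,c_m$ and $q_1,\dots,q_k$ be the classes of the simple modules over $A_1$ and $A_2$ respectively, and write $y\cdot p:=\sum_iy_ip_i$. By Bergman's Theorem, $V(T_m)$ is the commutative monoid with these generators and the relations
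\begin{equation}\label{relations}
n\cdot p=n\cdot q,\qquad y_\alpha\cdot p+c_\alpha=z_\alpha\cdot q\quad(1\le\alpha\le m).
\end{equation}
Hence $K_0(T_m)=(\Z^k\oplus\Z^k)/\Z(-n,n)$, and its positive cone is generated by $\N^k\oplus\N^k$ and the elements $(-y_\alpha,z_\alpha)$. So, if $y\cdot p\le z\cdot q$ in $K_0(T_m)$, there exist $\mu_1,\dots,\mu_m\in\N$ and $r\in\Z$ with
\begin{equation}\label{sandwich}
y\le\sum_{\alpha=1}^m\mu_\alpha y_\alpha+rn\le\sum_{\alpha=1}^m\mu_\alpha z_\alpha+rn\le z.
\end{equation}

\medskip

{\em Step 2: The ring $R$.}

Both $e_0A_1e_0$ and $e_0A_2e_0$ are copies of $S$. This defines unital morphisms $\varphi_1,\varphi_2\colon S\to e_0T_me_0$. For an idempotent matrix $\eps$ over $S$, the classes of $\varphi_1(\eps)$ and $\varphi_2(\eps)$ in $V(T_m)$ are $(\rk\eps)\cdot p$ and $(\rk\eps)\cdot q$. Set $R_m:=R(e_0T_me_0)$.

The algebras $A_\lambda$ of stage $m$ are the corners of those of stage $m+1$ at the idempotent $e:=e_0+\dots+e_m$. We get a morphism $T_m\to eT_{m+1}e$, which restricts to a unital morphism $e_0T_me_0\to e_0T_{m+1}e_0$ compatible with $\varphi_1$ and $\varphi_2$. It induces a morphism $R_m\to R_{m+1}$ over $S$. Let $R:=\varinjlim R_m$. By Lemma~\ref{semilocal}, $R\to S$ is onto and every element that maps to $1$ is invertible. Thus $R/J(R)\cong S$. An equation $ba=a$ involves only finitely many elements, so $y\prec z$ over $R$ if and only if $y\prec z$ over some $R_m$.

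\medskip

{\em Step 3: $M\subseteq M(R)$.}

Let $1\le\alpha\le m$, and choose idempotent matrices $\eps\le\eps'$ over $S$ with $\rk\eps=y_\alpha$ and $\rk\eps'=z_\alpha$. By (\ref{relations}), $\varphi_1(\eps)\lesssim\varphi_2(\eps')$ over $T_m$. The same holds over $e_0T_me_0$, since both matrices have their entries in this corner. Proposition~\ref{lower} gives $y_\alpha\prec z_\alpha$. So $x^{[j]}\prec x^{[j+1]}$ over $R$ for every non-zero $x\in M$ and every $j\ge1$. By Proposition~\ref{criterion}, $x\in M(R)$.

\medskip

{\em Step 4: $M(R)\subseteq M$.}

Let $x\in M(R)$ and $j\ge1$, and set $y:=x^{[j]}$. By Proposition~\ref{criterion}, there exist $z\le x$ and $m$ such that $y\prec z$ over $R_m$. Let $\Omega$ be the ring given by Theorem~\ref{Omega} for $T_m$. If $\sigma\in\Sigma_{e_0T_me_0}$, then $\sigma+(1-e_0)I\in\Sigma_{T_m}$, where $I$ is the identity matrix. Hence $\sigma$ is invertible over $e_0\Omega e_0$, and Proposition~\ref{upper} applies to $Q\otimes e_0T_me_0\to e_0\Omega e_0$. Together with Theorem~\ref{Omega}(b), it gives $y\cdot p\le z\cdot q$ in $K_0(T_m)$. So (\ref{sandwich}) holds for some $\mu_\alpha$ and $r$. Put
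$$x':=\sum_{\alpha=1}^m\mu_\alpha x_\alpha+rn,$$
where the terms with $\mu_\alpha=0$ are omitted and the sum of $\infty$ and any integer is $\infty$. By (\ref{sandwich}), $x'\ge y\ge0$. Since $x'$ is obtained from an element of $M$ by adding or subtracting copies of $n$, condition (b) shows that $x'\in M$.

If $x_i$ is finite, then $z_i\le x_i=y_i$, so all the inequalities in (\ref{sandwich}) are equalities in the $i$-th coordinate. Whenever $\mu_\alpha>0$, we then have $y_{\alpha,i}=z_{\alpha,i}$, and therefore $x_{\alpha,i}=y_{\alpha,i}$. Thus $x'_i=x_i$. If $x_i=\infty$, then $x'_i\ge y_i=j$. As $j$ is arbitrary, $x$ is a limit of elements of $M$. Since $M$ is closed, $x\in M$.
\end{proof}

For the projective modules that are finitely generated modulo the radical, the answer takes the following form.

\begin{corollary}\label{W}
A subset $W$ of $\N^k$ equals $W(R)$ for some semilocal ring $R$ with $\dim R_R=n$ if and only if $W=C\cap\N^k$ for a submonoid $C$ of $\Z^k$ containing $n$ and $-n$. In this case $R$ can be chosen to be an $F$-algebra with $R/J(R)\cong S$.
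\end{corollary}

\begin{proof}
If $W=W(R)$, take $C:=W+\Z n$ and apply Corollary~\ref{necessary}. Conversely, let $M$ be the closure of $C\cap\N^k$ in $(\Ns)^k$. It is a submonoid, because addition is continuous. The map $x\mapsto x+n$ is a homeomorphism of $(\Ns)^k$ onto the open and closed subset $\{\,x\mid x\ge n\,\}$, and it maps $C\cap\N^k$ onto $\{\,x\in C\mid x\ge n\,\}$. Hence $M$ is $n$-admissible. The points of $\N^k$ are isolated, so $M\cap\N^k=C\cap\N^k$. Now apply Theorem~\ref{main}.
\end{proof}

By the theorems of Kaplansky and P\v r\'\i hoda, the indecomposable projective $R$-modules correspond bijectively, up to isomorphism, to the {\em atoms} of $M(R)$. These are the non-zero elements that are not sums of two non-zero elements.

\begin{corollary}\label{three}
For every field $F$, there is an $F$-algebra $R$ with $R/J(R)\cong F^3$ that has infinitely many pairwise non-isomorphic indecomposable projective modules. In particular, $V^*(R)$ is not finitely generated. Moreover, $2^{\aleph_0}$ pairwise non-isomorphic monoids occur as $W(R)$ with $R/J(R)\cong F^3$.
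\end{corollary}

\begin{proof}
Let $n:=(1,1,1)$. For $A\subseteq\N$, let $C_A$ be the submonoid of $\Z^3$ generated by $n$, $-n$ and the vectors $(1,a,0)$, $a\in A$. Choose $R_A$ with $W(R_A)=C_A\cap\N^3$. In any expression of $x\in C_A$ as a sum of generators, exactly $x_1-x_3$ of them are different from $\pm n$. It follows that $(1,a,0)\in C_A$ if and only if $a\in A$, and that in this case $(1,a,0)$ is an atom of $M(R_A)$. Every generating set contains all the atoms, so any infinite $A$ proves the first two assertions.

The monoids $W(R_A)$ are pairwise distinct. An isomorphism between two of them extends to the subgroups of $\Z^3$ that they generate. So each of them is isomorphic to only countably many of the others.
\end{proof}

Three simple modules are needed here.

\begin{proposition}
A semilocal ring with at most two simple modules has only finitely many indecomposable projective modules up to isomorphism.
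\end{proposition}

\begin{proof}
By Corollary~\ref{necessary}, an atom $x\ge n$ of $M(R)$ must be equal to $n$. This settles the case $k=1$. Let $k=2$, and suppose that there are infinitely many atoms. By symmetry, we can assume that for some $b<n_2$ there are infinitely many atoms $(a,b)$ with $a\in\N$. For one of them, $d:=n_2a-n_1b$ is positive. From $n_2(a,b)=(d,0)+bn$ we get $(d,0)\in M(R)$. Two of the atoms $(a,b)$ have first entries congruent modulo $d$. The larger one is then the sum of the smaller one and a non-zero multiple of $(d,0)$, a contradiction.
\end{proof}

We end with two further examples.

\begin{example}
Let $\Gamma$ be any submonoid of $\N$. Apply Corollary~\ref{W} to $n=(1,1)$ and $C=\{\,x\in\Z^2\mid x_1-x_2\in\Gamma\,\}$. We obtain a ring $R$ with $R/J(R)\cong F\times F$ and a simple module $X$ such that $X^m$ is the radical factor of a projective module exactly when $m\in\Gamma$. For instance, $X^2$ and $X^3$ can be radical factors of projective modules while $X$ is not. No system of homogeneous linear inequalities and congruences, finite or infinite, defines such a monoid.
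\end{example}

\begin{example}
There is a ring $R$ with $R/J(R)\cong F^4$ such that, for every integer $m\ge2$, the free module of countably infinite rank is a direct sum of exactly $m$ indecomposable modules.
\end{example}

\begin{proof}
Let $n:=(1,1,1,1)$. Let $M$ consist of the vectors $(a,a,a,a)$ with $a\in\Ns$, together with the vectors $(\infty,\infty,a,b)$ and $(a,b,\infty,\infty)$ with $a,b\in\Ns$ and $a>b$. Then $M$ is a submonoid, and $x\in M$ if and only if $x+n\in M$. It is closed, because the closure of $\{\,(a,b)\mid a>b\,\}$ in $(\Ns)^2$ contains only one further point, namely $(\infty,\infty)$. By Theorem~\ref{main}, $M=M(R)$ for some $R$ with $R/J(R)\cong F^4$.

The vectors $n$, $(\infty,\infty,1,0)$ and $(1,0,\infty,\infty)$ are minimal among the non-zero elements of $M$. So they correspond to indecomposable projective modules $R_R$, $P$ and $P'$. The module $P\oplus P'\oplus R^{m-2}$ has dimension vector $(\infty,\infty,\infty,\infty)$, and is therefore free of countably infinite rank.
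\end{proof}

\end{document}
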